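\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\CL{\mathcal{L}}
\newcommand\bfI{\mathbf{I}}
\newcommand\pl{\partial}
\newcommand\ld{\lambda}
\newcommand\ta{\theta}
\newcommand\vep{\varepsilon}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Entire two-convex Lagrangian flows]{A short proof of long-time existence for\\ entire two-convex Lagrangian mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai, Tsui and Wang proved that the mean curvature flow of the gradient graph of an entire two-convex $C^2$ function with bounded Hessian exists for all time, stays two-convex, and obeys scale-invariant derivative estimates. We give a short proof of this theorem. A logarithmic cutoff reduces it to periodic initial data, which are handled by one evolution equation for the arctangents of the Hessian eigenvalues. The only results quoted are short-time existence, linear Schauder estimates and Huisken's monotonicity formula.
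\end{abstract}

\maketitle

\section{Introduction}

Regularity theory for Hessian equations usually starts from some form of convexity. For the Lagrangian mean curvature flow, long-time existence with convex potentials is due to Smoczyk and Wang \cite{SW02} in the compact case, and to Chau, Chen, He and Yuan \cite{CCH12,CCY13} for entire graphs. Tsai, Tsui and Wang weakened convexity to two-convexity, first for compact Lagrangians \cite{TTW1} and then for entire graphs \cite{TTW2}. This note gives a simpler proof of the main theorem of \cite{TTW2}. It has two ingredients. The first is that convex symmetric functions of the angles $\arctan\ld_i$ are subsolutions as long as $1+\ld_i\ld_j\geq0$ (Proposition \ref{prop_evol}). This one calculation preserves two-convexity, bounds the Hessian, and drives the third derivative estimate. The second is a cutoff that makes the initial potential periodic, at the cost of an arbitrarily small loss of two-convexity (Lemma \ref{lem_approx}).

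Let $\ld_1,\ldots,\ld_n$ be the eigenvalues of $D^2u$. The graph of $Du$ in $\BR^{2n}$ moves by mean curvature when
\begin{equation}\label{flow}
\frac{\pl u}{\pl t}=\frac{1}{\sqrt{-1}}\log\frac{\det(\bfI+\sqrt{-1}D^2u)}{\sqrt{\det(\bfI+(D^2u)^2)}}=\sum_{i=1}^n\arctan\ld_i~,\qquad u(\cdot,0)=u_0~.
\end{equation}
Two-convexity means that $1+\ld_i\ld_j\geq0$ and $\ld_i+\ld_j\geq0$ for $i\neq j$.

\begin{thm}[{\cite[Theorem 1.1]{TTW2}}]\label{thm_main}
Suppose that $u_0\in C^2(\BR^n)$ is $2$-convex and that $|D^2u_0|^2\leq c$ on $\BR^n$, where $c>0$. Then \eqref{flow} has exactly one solution $u$ in $C^0(\BR^n\times[0,\infty))\cap C^\infty(\BR^n\times(0,\infty))$. For every $t>0$,
\begin{itemize}
\item $u(\cdot,t)$ is $2$-convex;
\item $\sup_{\BR^n}|D^\ell u(\cdot,t)|^2\leq c_\ell\,t^{2-\ell}$ for all $\ell\geq2$, where $c_2=c$ and $c_\ell$ depends only on $\ell$, $n$ and $c$.
\end{itemize}
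\end{thm}

The proof in \cite{TTW2} builds on the evolution equation, taken from \cite{TTW1}, of the determinant of a tensor on $\Lambda^2TL$. It adds a localized maximum principle, an invariant cone lemma, auxiliary radial potentials, and two successive approximations. It also quotes the Liouville theorem and interior estimate of Nguyen and Yuan \cite{NY11}, the Bernstein theorem of Tsui and Wang \cite{TW02}, and the uniqueness theorem of Chen and Pang \cite{CP09}. None of these is assumed here.

The closest later work is that of Lee and Wang \cite{LW1,LW2} on almost isoclinic Lagrangians, which in a graphical chart satisfy $1+\ld_i\ld_j>0$. They preserve this condition through the evolution of $\log\prod_{i<j}\cos(\ta_i-\ta_j)$, where $\ta_i=\arctan\ld_i$. They also obtain a long-time existence theorem for graphs \cite[Theorem 3.11]{LW2} from smooth cases and an approximation lemma in their Appendix A. We have not been able to compare that part of \cite{LW2} with our argument in detail, and it may overlap with Lemma \ref{lem_approx}. In the proof below no barrier function that degenerates at the boundary of the admissible region is needed, and every maximum principle for the Hessian takes place on a torus.

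Several of the ideas used are older. That convex functions of the Gauss map are subsolutions is Wang's principle \cite{W03}. Formula \eqref{eq_angle} is equivalent to the formula for a simple eigenvalue in \cite[Section 4]{CCY13}, where repeated eigenvalues are also treated by perturbation. The factor $1-\vep$ in Lemma \ref{lem_approx} appears in that paper as well. Identity \eqref{eq_V} is known from \cite{TW02,TTW1}. The results of Section \ref{sec_est} are known from \cite{NY11}; we prove them by the Gaussian density method of Wang \cite{W02} and White \cite{Wh05}, which \cite{TTW1} points out as an option in the compact case.

Section \ref{sec_angles} fixes notation, and Section \ref{sec_facts} collects standard facts about the flow. The evolution equation is derived in Section \ref{sec_evol}. Theorem \ref{thm_main} is proved in Section \ref{sec_long}.

\section{The Angles of a Lagrangian Graph}\label{sec_angles}

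Subscripts on $u$ denote spatial derivatives, and $|D^\ell u|$ is the Euclidean norm, so that $|D^2u|^2=\sum_i\ld_i^2$. The graph $X=(x,Du)$ has induced metric $g=\bfI+(D^2u)^2$. Its \emph{angles} $\ta_i=\arctan\ld_i\in(-\pi/2,\pi/2)$ are the eigenvalues of
\[
\Theta=\arctan D^2u=\int_0^1D^2u\,\big(\bfI+s^2(D^2u)^2\big)^{-1}\,\dd s~,
\]
which is a smooth function of $D^2u$.

\begin{defn}
A $C^2$ function is \emph{$2$-convex} if the eigenvalues of its Hessian satisfy, at each point,
\begin{align}
1+\ld_i\ld_j&\geq0\quad\text{for all }i,j~,\label{condA}\\
\ld_i+\ld_j&\geq0\quad\text{for all }i\neq j~.\label{condB}
\end{align}
\end{defn}

For $i=j$, \eqref{condA} is automatic. We have
\[
1+\ld_i\ld_j=\frac{\cos(\ta_i-\ta_j)}{\cos\ta_i\cos\ta_j}~,\qquad
\ld_i+\ld_j=\frac{\sin(\ta_i+\ta_j)}{\cos\ta_i\cos\ta_j}~.
\]
Thus \eqref{condA} says $\ta_i-\ta_j\leq\pi/2$, and \eqref{condB} says $\ta_i+\ta_j\geq0$. Both conditions are linear in the angles. When $n=1$, statements about pairs $i\neq j$ are to be omitted.

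\section{Standard Facts about the Flow}\label{sec_facts}

Equation \eqref{flow} is invariant under rigid motions of $\BR^n$, addition of affine functions of $x$, and the scaling $u\mapsto r^{-2}u(rx,r^2t)$. Every solution satisfies $|\pl_tu|\leq n\pi/2$. Summing over repeated indices, put
\[
\CL=\pl_t-g^{jk}\pl_j\pl_k~.
\]
Differentiating \eqref{flow} gives
\begin{equation}\label{eq_diff}
\CL u_a=0~,\qquad \CL u_{ab}=(\pl_bg^{jk})\,u_{ajk}~.
\end{equation}

\begin{lem}[cf.\ \cite{CP09}]\label{lem_unique}
Two solutions $u,\tilde u$ of \eqref{flow} that are continuous on $\BR^n\times[0,T]$, smooth for $t>0$, and equal at $t=0$ coincide.
\end{lem}

\begin{proof}
We have $|\tilde u-u|\leq n\pi T$. If $\tilde u>u$ somewhere, then for small $\delta>0$ the function $\tilde u-u-\delta(|x|^2+3nt)$ attains a positive maximum, at a point with $t>0$. There $\pl_t\tilde u\geq\pl_tu+3n\delta$ and $D^2\tilde u\leq D^2u+2\delta\bfI$. Since $\arctan$ is increasing and $1$-Lipschitz, the second inequality gives $\pl_t\tilde u\leq\pl_tu+2n\delta$, a contradiction. Now exchange $u$ and $\tilde u$.
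\end{proof}

We call a function \emph{periodic} if it is invariant under a lattice $P\mathbb{Z}^n$ in $x$. A smooth periodic $u_0$ has a smooth solution on $\BR^n\times[0,T)$ for some $T>0$. This is the usual short-time existence theorem; see \cite[Proposition 2.1]{CCY13}. The solution is periodic by Lemma \ref{lem_unique}.

\begin{lem}\label{lem_schauder}
If $u$ is a smooth solution on $\BR^n\times[-\frac12,0]$ with $|D^2u|+|D^3u|\leq M$, then $|D^\ell u(\cdot,0)|\leq C(\ell,n,M)$ for all $\ell\geq2$.
\end{lem}

\begin{proof}
By \eqref{eq_diff}, $Du$ is Lipschitz in $t$. Interpolation with the bound on $D^3u$ shows that $D^2u$ is $\frac12$-H\"older in $t$. Hence $\CL$ is uniformly parabolic, with coefficients bounded in a parabolic H\"older norm. Apply the interior Schauder estimates \cite[Chapter 8]{Kr96} to $\CL(u_a-u_a(x_0,0))=0$ on $B_1(x_0)\times[-\frac12,0]$ and bootstrap.
\end{proof}

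Finally, we recall Huisken's formula \cite{H90}, in the weighted form of \cite{EH89}. Let $u$ be a smooth solution on $\BR^n\times(-\infty,0]$ with $D^\ell u$ bounded for each $\ell\geq2$. Since $\CL X=0$, the graph moves with normal velocity equal to its mean curvature vector $H$, and $\CL=\frac{\dd}{\dd t}-\Delta_g$, where $\frac{\dd}{\dd t}$ is the derivative along the normal motion. For $t<0$ set
\[
\rho=(4\pi|t|)^{-n/2}e^{-|X|^2/4|t|}~,\qquad \dd\nu_t=\rho\sqrt{\det g}\,\dd x~.
\]
Then for any smooth function $f$ of $D^2u$,
\begin{equation}\label{eq_huisken}
\frac{\dd}{\dd t}\int f\,\dd\nu_t=\int\Big(\CL f-f\,\Big|H+\frac{X^\perp}{2|t|}\Big|^2\Big)\dd\nu_t~.
\end{equation}
This follows, in any codimension, from the identity $(\frac{\dd}{\dd t}+\Delta_g-|H|^2)\rho=-|H+X^\perp/2|t||^2\rho$ and an integration by parts, which the Gaussian decay justifies.

\section{An Evolution Equation}\label{sec_evol}

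\begin{prop}\label{prop_evol}
Let $u$ be a smooth solution of \eqref{flow}. The following hold wherever \eqref{condA} does.
\begin{enumerate}
\item Let $\phi$ be a smooth, symmetric, convex function on $(-\pi/2,\pi/2)^n$ such that $\phi(\ta_1,\ldots,\ta_n)$ is a smooth function of the Hessian. Then $\CL\phi(\ta)\leq0$.
\item The function $V=\frac12\log\det g$ satisfies $\CL V\leq-\frac13(1+|D^2u|^2)^{-3}|D^3u|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For a smooth function $\Phi$ of the Hessian, \eqref{eq_diff} gives
\begin{equation}\label{eq_chain}
\CL\Phi(D^2u)=\Phi^{ab}(\pl_bg^{jk})u_{ajk}-g^{jk}\Phi^{ab,pq}u_{abj}u_{pqk}~,
\end{equation}
where superscripts on $\Phi$ denote its derivatives. The right side is a continuous algebraic expression in $D^2u$ and $D^3u$, and we evaluate it for an arbitrary diagonal matrix $D^2u$ and symmetric tensor $D^3u$. We may assume that the $\ld_i$ are distinct. Indeed, multiplying by a factor slightly less than $1$ makes \eqref{condA} strict, and the entries can then be perturbed.

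Put $h_{ijk}=u_{ijk}/\sqrt{g_{ii}g_{jj}g_{kk}}$, which is symmetric in its indices. With no summation,
\[
\pl_ig^{jk}=-\frac{(\ld_j+\ld_k)u_{ijk}}{g_{jj}g_{kk}}~,\qquad \pl_k\ta_i=\sqrt{g_{kk}}\,h_{iik}~.
\]
The first and second derivatives of $\ld_i$ in the direction of a symmetric matrix $E$ are $E_{ii}$ and $2\sum_{j\neq i}E_{ij}^2/(\ld_i-\ld_j)$. So \eqref{eq_chain} with $\Phi=\ld_i$ reads
\[
\frac{\CL\ld_i}{1+\ld_i^2}=-2\sum_{j,k}\ld_jh_{ijk}^2-2\sum_{j\neq i}\sum_k\frac{1+\ld_j^2}{\ld_i-\ld_j}\,h_{ijk}^2~.
\]
Now $\CL\ta_i=(1+\ld_i^2)^{-1}\CL\ld_i+2\ld_i\sum_kh_{iik}^2$. The terms with $j=i$ cancel, and
\begin{equation}\label{eq_angle}
\CL\ta_i=-2\sum_{j\neq i}\sum_k\frac{1+\ld_i\ld_j}{\ld_i-\ld_j}\,h_{ijk}^2~.
\end{equation}
Writing $\phi_i$ and $\phi_{ij}$ for the derivatives of $\phi$, we obtain
\begin{equation}\label{eq_phi}
\CL\phi(\ta)=-\sum_{i,j,k}\phi_{ij}h_{iik}h_{jjk}-\sum_{i\neq j}\sum_k\frac{\phi_i-\phi_j}{\ld_i-\ld_j}\,(1+\ld_i\ld_j)\,h_{ijk}^2~.
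\end{equation}
The matrix $(\phi_{ij})$ is nonnegative. Monotonicity of the gradient of $\phi$, between $\ta$ and the point obtained by exchanging $\ta_i$ and $\ta_j$, gives $(\phi_i-\phi_j)(\ta_i-\ta_j)\geq0$. This proves (1).

For $V=-\sum_i\log\cos\ta_i$ we have $\phi_i=\ld_i$ and $\phi_{ij}=(1+\ld_i^2)\delta_{ij}$. Hence
\begin{equation}\label{eq_V}
\CL V=-\sum_{i,j,k}(1+\ld_i\ld_j)h_{ijk}^2=-\frac13\sum_{i,j,k}(3+\ld_i\ld_j+\ld_j\ld_k+\ld_k\ld_i)h_{ijk}^2~.
\end{equation}
One of the three products in the last bracket is nonnegative, and the other two are at least $-1$. So the bracket is at least $1$, and (2) follows.
\end{proof}

\section{Long-Time Existence}\label{sec_long}

\subsection{A Maximum Principle on the Torus}

\begin{lem}\label{lem_max}
Let $u$ be a smooth periodic solution on $\BR^n\times[0,T)$ with $1+\ld_i\ld_j>0$ for all $i,j$ at $t=0$. Then this inequality persists, and none of
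\[
|D^2u|^2~,\qquad \max_{i,j}(\ta_i-\ta_j)~,\qquad \max_{i\neq j}(-\ta_i-\ta_j)
\]
ever exceeds its maximum at $t=0$.
\end{lem}

\begin{proof}
Let $[0,T')$ be the largest interval on which the strict inequality holds. For $N>0$, the functions
\begin{gather*}
\sum_i\tan^2\ta_i=|D^2u|^2~,\qquad \sum_{i,j}e^{N(\ta_i-\ta_j)}=\tr e^{N\Theta}\,\tr e^{-N\Theta}~,\\
\sum_{i\neq j}e^{-N(\ta_i+\ta_j)}=(\tr e^{-N\Theta})^2-\tr e^{-2N\Theta}
\end{gather*}
are symmetric and convex in the angles, and smooth in the Hessian. By Proposition \ref{prop_evol}(1) and the maximum principle, their maxima do not increase on $[0,T')$. Take $N$-th roots of the last two and let $N\to\infty$. This proves the three bounds on $[0,T')$. In particular, $\ta_i-\ta_j$ stays below a constant less than $\pi/2$, so $T'=T$.
\end{proof}

\subsection{Derivative Estimates}\label{sec_est}

\begin{lem}\label{lem_ancient}
Let $u$ be a smooth solution on $\BR^n\times(-\infty,0]$ that satisfies \eqref{condA}, with $D^\ell u$ bounded for each $\ell\geq2$. Then $D^3u(0,0)=0$.
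\end{lem}

\begin{proof}
Normalize $u(0,0)=0$ and $Du(0,0)=0$. For $t<0$ put $u^t(x)=|t|^{-1}u(|t|^{1/2}x,t)$. The total mass of $\nu_t$ is $G(u^t)$, where
\[
G(w)=(4\pi)^{-n/2}\int_{\BR^n}e^{-(|x|^2+|Dw|^2)/4}\sqrt{\det(\bfI+(D^2w)^2)}\,\dd x~.
\]
The Hessian bound makes $G(u^t)$ bounded, and allows dominated convergence in this integral. If $q$ is a polynomial of degree at most two, the graph of $Dq$ is a plane at some distance $d$ from the origin, and $G(q)=e^{-d^2/4}\leq1$. As $t\to0$, we have $Du^t(x)\to D^2u(0,0)x$ and $D^2u^t\to D^2u(0,0)$, so $G(u^t)\to1$.

Apply \eqref{eq_huisken} to the bounded function $V\geq0$. Proposition \ref{prop_evol}(2) gives
\[
\int_{-\infty}^0\int|D^3u|^2\,\dd\nu_t\,\dd t<\infty~.
\]
Hence $|t|\int|D^3u|^2\dd\nu_t\to0$ along some sequence $t_m\to-\infty$. The bounds on $\pl_tu$ and $D^2u$ give $|u^t|\leq C(1+|x|^2)$ and $|D^2u^t|\leq C$, so $Du^t$ is locally bounded, uniformly in $t$. After a change of variables we conclude that $D^3u^{t_m}\to0$ in $L^2_{\rm loc}$. By Rellich's theorem, a subsequence of $u^{t_m}$ converges to a polynomial $q$ of degree at most two, in $W^{2,2}_{\rm loc}$ and almost everywhere together with two derivatives. Along it, $G(u^{t_m})\to G(q)\leq1$.

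By \eqref{eq_huisken} with $f=1$, $G(u^t)$ is nonincreasing in $t$. It is therefore identically $1$, and so $X^\perp=-2|t|H$. Letting $t\to0$ shows that $X=(x,Du)$ is tangent to the graph at time $0$. That is, $u_i=u_{ik}x_k$. Differentiating twice at $x=0$ gives $D^3u(0,0)=0$.
\end{proof}

\begin{prop}\label{prop_est}
Let $u$ be a smooth periodic solution on $\BR^n\times[0,T]$ that satisfies \eqref{condA} and $|D^2u|^2\leq c$. Then $|D^\ell u|^2\leq c_\ell\,t^{2-\ell}$ for $\ell\geq3$ and $t>0$, where $c_\ell$ depends only on $\ell$, $n$ and $c$. In particular, $c_\ell$ does not depend on $T$ or on the period.
\end{prop}

\begin{proof}
Suppose that this fails for $\ell=3$. Then there are such solutions $u^{(m)}$ for which the maximum $N_m$ of $t|D^3u^{(m)}|^2$ tends to infinity. Let it be attained at $(x_m,t_m)$, put $r_m^2=t_m/N_m$, and define
\[
w^{(m)}(y,s)=r_m^{-2}\,u^{(m)}(x_m+r_my,\,t_m+r_m^2s)~.
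\]
Subtract an affine function of $y$ so that $w^{(m)}$ and $Dw^{(m)}$ vanish at $(0,0)$. We have $|D^3w^{(m)}(0,0)|=1$, and
\[
|D^3w^{(m)}|^2\leq\frac{N_m}{N_m+s}\leq2\qquad\text{for }-N_m/2\leq s\leq0~.
\]
By Lemma \ref{lem_schauder} and the equation, a subsequence converges in $C^\infty_{\rm loc}(\BR^n\times(-\infty,0])$. The limit contradicts Lemma \ref{lem_ancient}.

For $\ell>3$, apply Lemma \ref{lem_schauder} to $t^{-1}u(t^{1/2}y,t(1+s))$. Its third derivatives have squared norm at most $2c_3$ for $-\frac12\leq s\leq0$.
\end{proof}

\subsection{Periodic Initial Condition}

\begin{prop}\label{prop_periodic}
Let $u_0$ be smooth and periodic, and let $\vep>0$. Suppose that its Hessian satisfies everywhere
\begin{equation}\label{eq_open}
|D^2u_0|^2<c~,\qquad 1+\ld_i\ld_j>0\ \text{ and }\ \ta_i+\ta_j>-\vep\quad(i\neq j)~.
\end{equation}
Then \eqref{flow} has a smooth periodic solution for all $t\geq0$. It obeys the inequalities \eqref{eq_open} at all times, and the estimates of Proposition \ref{prop_est}.
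\end{prop}

\begin{proof}
On the maximal interval $[0,T)$, Lemma \ref{lem_max} preserves \eqref{eq_open}, so Proposition \ref{prop_est} applies. If $T$ were finite, all derivatives of $u$ would be bounded on $[T/2,T)$. The solution would extend smoothly to $t=T$, and then beyond it.
\end{proof}

\subsection{\texorpdfstring{$C^2$}{C2} Initial Condition}

A periodic $2$-convex function is subharmonic when $n\geq2$, and hence constant. The slack $\vep$ in \eqref{eq_open} is what makes periodic approximation possible.

\begin{lem}\label{lem_approx}
Let $u_0$ be as in Theorem \ref{thm_main}, with $u_0(0)=0$ and $Du_0(0)=0$. For each $\vep\in(0,1)$ there is a smooth periodic function $u_0^\vep$ satisfying \eqref{eq_open}, such that $u_0^\vep\to u_0$ locally uniformly as $\vep\to0$.
\end{lem}

\begin{proof}
Fix a smooth $\eta:\BR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $m\geq1$ put $\chi(x)=\eta(m^{-1}\log|x|)$. This function is compactly supported, equals $1$ on $B_{e^m}$, and satisfies $|x||D\chi|+|x|^2|D^2\chi|\leq C/m$. Since $|Du_0|\leq\sqrt c\,|x|$ and $|u_0|\leq\sqrt c\,|x|^2$,
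\begin{equation}\label{eq_cut}
|D^2(\chi u_0)-\chi D^2u_0|\leq C\sqrt c/m\qquad\text{on }\BR^n~.
\end{equation}

Consider the matrices $sB$, where $0\leq s\leq1-\vep$ and $B$ is symmetric with $|B|^2\leq c$, \eqref{condA} and \eqref{condB}. They form a compact set. Their eigenvalues satisfy $1+\ld_i\ld_j\geq1-s^2>0$ and \eqref{condB}, so this set lies in the open set of matrices defined by \eqref{eq_open}. By \eqref{eq_cut}, the function $w=(1-\vep)\chi u_0$ satisfies \eqref{eq_open} once $m$ is large. We also take $m\geq1/\vep$.

Since $w$ is $C^2$ with compact support, its mollifications converge to it uniformly in $C^2$. Choose one that satisfies \eqref{eq_open} and is within $\vep$ of $w$. Extend it periodically from a cube whose interior contains its support and $B_{e^m}$. The result $u_0^\vep$ satisfies $|u_0^\vep-(1-\vep)u_0|\leq\vep$ on $B_{1/\vep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
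Uniqueness is Lemma \ref{lem_unique}. For existence, subtract an affine function so that Lemma \ref{lem_approx} applies. Let $u^\vep$ be the solution with initial value $u_0^\vep$ given by Proposition \ref{prop_periodic}. With constants independent of $\vep$,
\[
|u^\vep(x,t)-u_0^\vep(x)|\leq\frac{n\pi t}{2}~,\qquad |D^\ell u^\vep|^2\leq c_\ell\,t^{2-\ell}\quad(\ell\geq2)~,
\]
where $c_2=c$. Interpolation bounds $Du^\vep$ locally, and the equation controls time derivatives. So along a sequence $\vep\to0$, $u^\vep$ converges in $C^\infty_{\rm loc}(\BR^n\times(0,\infty))$ to a solution $u$ with the asserted derivative bounds. It satisfies $|u(x,t)-u_0(x)|\leq n\pi t/2$, and thus extends continuously to $t=0$ with value $u_0$. Finally, \eqref{eq_open} gives $1+\ld_i\ld_j\geq0$ and $\ta_i+\ta_j\geq0$ in the limit. Hence $u(\cdot,t)$ is $2$-convex.
\end{proof}

\begin{rmk}
Condition \eqref{condB} is only carried along. Deleting it and the last inequality of \eqref{eq_open} proves the theorem with \eqref{condA} in place of $2$-convexity, in both hypothesis and conclusion. In view of \cite{LW2}, we claim no novelty for that statement.
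\end{rmk}

\begin{rmk}
Take instead $\eta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Then $\chi$ also vanishes near the origin, while \eqref{eq_cut} still holds and $\chi u_0\to u_0$ locally uniformly as $m\to\infty$. The proof therefore applies to $u_0\in C^1(\BR^n)\cap C^2(\BR^n\setminus\{0\})$ satisfying the hypotheses away from $0$. If $u_0$ is homogeneous of degree two, the solution is self-similar by Lemma \ref{lem_unique}. This recovers the $2$-convex self-expanders of \cite[Section 6]{TTW2}.
\end{rmk}

\end{document}
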